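# Fair Contracts Are Hard to Approximate: Two Agents, Large Envy, and Tight Prices of Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Chen and Li proved that for every constant $c$ there is a small $\varepsilon>0$ such that the revenue of the best envy-free contract is NP-hard to approximate within a factor $c$, even by $\varepsilon$-envy-free contracts. We strengthen this theorem in two ways. Under exact envy-freeness, the problem is NP-hard to approximate within an almost exponential factor with only **two agents**. With $n$ agents and $m$ tasks, it is NP-hard to approximate within $(n+m)^{1/40}$ even if the algorithm may create additive envy $(n+m)^{1/40}$. This covers **every** fixed $\varepsilon$, and also EF1. We further show that the best approximation ratio for optimal EF1 contracts is linear in $n$ up to an arbitrarily small loss in the exponent, and that the price of EF1 is exactly $\min\{n,m\}$. Finally, we determine the price of $\varepsilon$-envy-freeness up to logarithmic factors.

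## 1. Introduction

### 1.1 Model

We use the model of Castiglioni, Chen and Li [1]. There are $n$ agents and $m$ tasks, and we write $N=n+m$. If agent $i$ works on task $j$, she pays a cost $c_{ij}\in[0,1]$ and generates expected reward $q_{ij}\in[0,1]$. In [1], $q_{ij}$ is a success probability times a reward. Our constructions take all rewards equal to 1.

A *contract* is a partition $(S_1,\dots,S_n)$ of the tasks, together with shares $\alpha_j\in[0,1]$, that satisfies the *effort constraints* $\alpha_jq_{ij}\ge c_{ij}$ for $j\in S_i$. Put $W_{ij}=q_{ij}-c_{ij}$. The contract's *revenue* and *welfare* are, respectively,
$$\sum_i\sum_{j\in S_i}(1-\alpha_j)q_{ij}\qquad\text{and}\qquad\sum_i\sum_{j\in S_i}W_{ij}.$$
Revenue is at most welfare. As in [1], we assume $W_j:=\max_iW_{ij}\ge0$ for every task.

Agent $i$ values task $j$ at $u_{ij}(\alpha_j)=(\alpha_jq_{ij}-c_{ij})_+$, and a set $S$ at $U_i(S)=\sum_{j\in S}u_{ij}(\alpha_j)$. A contract is:

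- *$\varepsilon$-EF* if $U_i(S_i)\ge U_i(S_k)-\varepsilon$ for all $i,k$;
- *EF* if it is $0$-EF;
- *EF1* if, for all $i,k$ with $S_k\neq\emptyset$, some $j\in S_k$ satisfies $U_i(S_i)\ge U_i(S_k\setminus\{j\})$.

The corresponding optimal revenues are $\mathrm{OPT}_\varepsilon$, $\mathrm{OPT}_{\rm EF}$ and $\mathrm{OPT}_{\rm EF1}$. Without fairness, the optimum is $\mathrm{OPT}=\sum_jW_j$. The *price* of a fairness notion is the supremum of $\mathrm{OPT}$ divided by the fair optimum, over instances with $n$ agents and $m$ tasks. Every task is worth at most 1, so every EF1 contract is $1$-EF.

### 1.2 Previous results

The main theorem of [1] (Theorem 3.2) states the following. For every constant $c$ there is a constant $\varepsilon>0$ such that, unless P = NP, no polynomial-time algorithm finds an $\varepsilon$-EF contract with revenue at least $\mathrm{OPT}_{\rm EF}/c$. There, $\varepsilon\to0$ as $c\to\infty$. That paper leaves open:

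- whether any nontrivial approximation exists for two agents;
- whether a constant approximation exists for a constant number of agents;
- whether EF1 contracts can approximate $\mathrm{OPT}_{\rm EF}$ within a constant in polynomial time;
- the prices of EF1 and $\varepsilon$-EF.

Later work on this model studies subsidies [2] and welfare [3]. Chen, Chen and Yamashita [3] rule out constant approximations of EF welfare. Their proof in fact gives a polynomial gap, but it uses an unbounded number of agents and inverse-polynomially small envy. To our knowledge, the middle column below, all from [1], is the stated state of the art for revenue.

| Question | Previously | This paper |
|---|---|---|
| EF, two agents | exact optimization is NP-hard | hard within $2^{b^{1-\gamma}}$ on $b$-bit inputs |
| EF, fixed $n\ge3$ | hard below $5/2$ | hard within $2^{b^{1-\gamma}}$ |
| $\varepsilon$-EF against $\mathrm{OPT}_{\rm EF}$ | hard within $c$ for a small $\varepsilon(c)$ | hard within $N^{1/40}$, even for $\varepsilon=N^{1/40}$ |
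| EF1 against $\mathrm{OPT}_{\rm EF}$ | open | hard within $N^{1/40}$ |
| EF1 against $\mathrm{OPT}_{\rm EF1}$ | hard below $10/7$; ratio $n^2$ achievable | hard within $N^{1-\gamma}$; ratio $2n-1$ achievable |
| Price of EF1 | between $\Omega(\sqrt n)$ and $n^2$ | exactly $\min\{n,m\}$ |
| Price of $\varepsilon$-EF | at most $\min\{m,n^2\}/(4\varepsilon)$ | $\tilde\Theta\big(1/\varepsilon+\min\{n,\sqrt{m/\varepsilon}\}\big)$ |

### 1.3 New results

Throughout, $\gamma\in(0,1)$ is an arbitrary constant. Theorems 1 and 2 are the main results.

**Theorem 1 (two agents).** Fix any $n\ge2$. Unless P = NP, no polynomial-time algorithm always finds an EF contract with revenue at least $\mathrm{OPT}_{\rm EF}/2^{b^{1-\gamma}}$, where $b$ is the bit length of the input.

This is essentially optimal, since ratio $2^{O(b)}$ is easy to achieve (Section 3).

**Theorem 2 (large envy).** Unless P = NP, no polynomial-time algorithm always finds an $N^{1/40}$-EF contract with revenue at least $\mathrm{OPT}_{\rm EF}/N^{1/40}$. In particular, the same holds for algorithms that output EF1 contracts, or $\varepsilon$-EF contracts for any fixed $\varepsilon$.

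Neither proof uses the PCP theorem. Both bound revenue from below on yes-instances and welfare from above on no-instances. Hence both theorems also hold for welfare, which strengthens the inapproximability result of [3].

**Theorem 3 (approximating optimal EF1 contracts).**

(a) Unless P = NP, no polynomial-time algorithm always finds an EF1 contract with revenue at least $\mathrm{OPT}_{\rm EF1}/N^{1-\gamma}$.

(b) An EF1 contract with revenue at least $\mathrm{OPT}/\min\{2n-1,m\}$ can be found in polynomial time. For $0<\varepsilon\le1/4$, so can an $\varepsilon$-EF contract with revenue at least $4\varepsilon\,\mathrm{OPT}/\min\{2n-1,m\}$.

**Theorem 4 (prices of fairness).**

(a) The price of EF1 is exactly $\min\{n,m\}$.

(b) For $0<\varepsilon\le1/4$, the price of $\varepsilon$-EF is at most $\min\{n,m\}/(4\varepsilon)$.

(c) For $0<\varepsilon\le1/4$ and $\Lambda=\lceil\log_2(2m/\varepsilon)\rceil$, the price of $\varepsilon$-EF is at most
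$$1+32\Lambda/\varepsilon+64\Lambda^2\min\{n,\sqrt{m/\varepsilon}\}.$$

For $n\ge2$, the examples in [1, Proposition 5.3 and Appendix E] give the lower bound $\Omega(1/\varepsilon+\min\{n,\sqrt{m/\varepsilon}\})$. So (c) is tight up to $O(\Lambda^2)$ in all three parameters. By (b), the price is $\Theta(n)$ for fixed $\varepsilon\le1/4$ and unrestricted $m$.

## 2. Preliminaries

We say that agent $i$ *cannot do* task $j$ if $q_{ij}=0$ and $c_{ij}=1$.

If $W_{ij}\ge0$, the *break-even share* $\tau_{ij}$ is the least $\alpha\in[0,1]$ with $\alpha q_{ij}\ge c_{ij}$. Assigning $j$ to $i$ at this share gives her utility 0 and yields revenue $W_{ij}$.

A *plan* is defined like a contract, except that tasks may be unassigned and effort constraints may fail. Its revenue counts only assigned tasks whose effort constraint holds. The following is a slight extension of [1, Proposition 2.5].

**Lemma 5.** An EF, $\varepsilon$-EF or EF1 plan can be converted in polynomial time into a contract with the same fairness property and at least the same revenue.

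*Proof.* Take each task that is unassigned or violates its effort constraint. Give it to an agent with the least break-even share for it, at that share. Everyone now values it at 0, and its former holder, if any, already valued it at 0. So own utilities are unchanged, while each bundle only loses tasks and gains worthless ones. This preserves all three fairness properties. The reassigned tasks yield nonnegative revenue. ∎

For lower bounds on revenue, it therefore suffices to construct plans.

## 3. Two agents: proof of Theorem 1

Take a Partition instance of positive integers with sum $2T$, and append the integers $2T$ and $5T$. A subset with sum $3T$ must omit $5T$ and contain the appended $2T$. So such a subset exists exactly when the original instance has a partition.

Dividing by $9T$ gives positive weights $w_1,\dots,w_\ell$ with sum 1. It is thus NP-hard to decide whether some subset has weight $1/3$.

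For $\delta\in(0,1/4]$, define the pairs $(q,c)$ as follows. Any further agents cannot do any task.

| | task 0 | task $j\in\{1,\dots,\ell\}$ |
|---|---|---|
| agent 1 | $(1,\ \delta/3)$ | $(\delta w_j,\ 0)$ |
| agent 2 | $(\delta,\ 0)$ | $(2\delta^2w_j,\ \delta^2w_j)$ |

A contract is EF exactly when both of the following are nonnegative:
$$e_1=\frac{U_1(S_1)-U_1(S_2)}{\delta},\qquad e_2=\frac{U_2(S_2)-U_2(S_1)}{\delta^2}.$$
Both are sums of contributions of individual tasks. The ranges of $x$ and $\alpha$ in the next table come from the effort constraints.

| Assignment | to $e_1$ | to $e_2$ | to $2e_1+3e_2$ |
|---|---|---|---|
| task 0 to agent 1 at share $\delta(\frac13+x)$, $x\ge0$ | $x$ | $-\frac13-x$ | $-1-x$ |
| task $j$ to agent 1 at share $\alpha$ | $\alpha w_j$ | $-(2\alpha-1)_+w_j$ | $\min\{2\alpha,3-4\alpha\}\,w_j$ |
| task $j$ to agent 2 at share $\alpha\ge\frac12$ | $-\alpha w_j$ | $(2\alpha-1)w_j$ | $(4\alpha-3)w_j$ |

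**Yes-instances.** Give agent 2 a set of weight $1/3$ at share 1. Give agent 1 task 0 at share $\delta/3$ and the other tasks at share $1/2$. Then $e_1=e_2=0$, and the revenue is at least $1-\delta/3$.

**No-instances.** Suppose an EF contract gives task 0 to agent 1. Each task $j\ge1$ contributes at most $w_j$ to $2e_1+3e_2$. Equality holds only if it goes to agent 1 at share $1/2$, or to agent 2 at share 1. Since
$$0\le2e_1+3e_2\le-1-x+\sum_jw_j=-x,$$
we get $x=0$ and $e_1=e_2=0$, with equality for every task. Now $e_2=0$ says that $S_2$ has weight $1/3$, a contradiction.

So every EF contract gives task 0 to agent 2. Its welfare is at most $\delta+\sum_j\delta w_j=2\delta$.

**The gap.** The two cases differ by a factor greater than $1/(4\delta)$. Let $s$ be the length of the Partition instance, and take $\delta=2^{-\kappa}$ with $\kappa=s^{\lceil2/\gamma\rceil}$. The constructed instance has length $b=O(s\kappa)=O(\kappa^{1+\gamma/2})$. Hence $b^{1-\gamma}\le\kappa-2$ for large $s$, which proves the theorem. ∎

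To achieve ratio $2^{O(b)}$, consider each task $j$ with $W_j>0$. Among agents with $W_{ij}>0$, give it to one with the least break-even share, at that share. All agents value all assigned tasks at 0, so this plan is EF. If $\mathrm{OPT}>0$, its revenue is at least $2^{-O(b)}$, whereas $\mathrm{OPT}\le m$.

## 4. Large envy: proof of Theorem 2

The reductions in [1, 3] use agents with tiny utilities to restrict one productive agent. A fixed tolerance $\varepsilon$ removes those restrictions. Scaling the utilities up does not help, because those agents then generate substantial revenue themselves.

Our construction instead uses the productive agent's own envy. She is called $H$, and she earns revenue on *prizes*. *Guards* envy her prizes and must be compensated with *coins*. Then $H$ envies the guards and must be compensated with *tokens*, which guards do not value. Finally, *auditors* ensure that $H$ can hold many tokens only if they encode a solution of an NP-hard problem.

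### 4.1 A robust system of tests

We reduce from Exact Cover by 3-Sets with $3\ell$ elements and $3\ell$ triples, where each element lies in exactly three triples. This problem is NP-complete [4].

Let $\rho$ be the least power of two that is at least $\max\{\ell,\rho_0\}$, where $\rho_0\ge2$ is a sufficiently large absolute constant. Set
$$L=18\rho^4,\qquad k=2^{11}\rho^9,\qquad K=(\ell+1)k.$$
For a vector $a$ and a set $P$ of coordinates, write $a(P)=\sum_{j\in P}a_j$.

The next lemma amplifies a gap using Hadamard matrices, an idea used for hardness of discrepancy by Charikar, Newman and Nikolov [5].

**Lemma 6.** One can construct in polynomial time a set $Z$ with $|Z|\le3K$ and a family $\mathcal A\subseteq\{-1,0,1\}^Z$ of $O(\ell k)$ *tests*, each with at most $3k$ positive entries, such that:

1. If an exact cover exists, some $P\subseteq Z$ with $|P|=K$ has $a(P)=0$ for all $a\in\mathcal A$.
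2. Otherwise, every $P\subseteq Z$ with $a(P)\le L$ for all $a\in\mathcal A$ has $|P|\le K/\rho$.

*Proof.* Let $Z$ consist of disjoint classes $Z_0,Z_1,\dots,Z_{3\ell}$ of size $k$. For $i\ge1$, class $Z_i$ represents triple $i$. Take the $k\times k$ Sylvester–Hadamard matrix. Its rows are orthogonal $\pm1$ vectors, and its first row is all ones. The tests are the following vectors and their negatives:

- each row other than the first, placed on each single class;
- for each element, lying in triples $i,i',i''$, the vector $\mathbf 1_{Z_i}+\mathbf 1_{Z_{i'}}+\mathbf 1_{Z_{i''}}-\mathbf 1_{Z_0}$.

For (1), let $P$ be the union of $Z_0$ and the $\ell$ classes of an exact cover.

For (2), let $s_i=|P\cap Z_i|$. By orthogonality, the squared inner products of $\mathbf 1_{P\cap Z_i}$ with the $k$ rows sum to $ks_i$. The first row contributes $s_i^2$, and each other row at most $L^2$. Thus $s_i(k-s_i)\le kL^2$, so some $\xi_i\in\{0,1\}$ satisfies $|s_i-k\xi_i|\le2L^2$. For every element, its tests now give
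$$k\,|\xi_i+\xi_{i'}+\xi_{i''}-\xi_0|\le L+8L^2<k.$$
Hence $\xi_i+\xi_{i'}+\xi_{i''}=\xi_0$. If $\xi_0=1$, the triples with $\xi_i=1$ form an exact cover. So $\xi_0=0$, and then every $\xi_i$ is 0. Therefore
$$|P|\le2L^2(3\ell+1)\le1944\rho^8(\ell+1)\le K/\rho.\qquad∎$$

### 4.2 The instance

The agents are:

- the agent $H$;
- $3k+1$ auditors for each test, so $t=(3k+1)|\mathcal A|$ auditors in all;
- $D=K(t+1)$ identical guards.

The tasks are the tokens $Z$, together with $2KD$ coins and $M=\rho^3D$ prizes. Put
$$\lambda=\rho^2/K,\qquad\mu=\rho^{-2},\qquad\beta=\rho^2/(2M).$$
Note that $\lambda\le\mu\le1$ and $\beta\le\mu/2$.

The table gives $\alpha q-c$ in terms of $z=\alpha-\frac12$. A dash means that the agent cannot do the task.

| | token $j$ | coin | prize |
|---|---|---|---|
| $H$ | $z$ | $z$ | $z$ |
| auditor of test $a$ | $z+a_j/2$ | $z$ | – |
| guard | – | $\lambda(z+1/\rho)$ | $\mu z+\beta$ |

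An entry $sz+d$ means $q=s$ and $c=s/2-d$. All these numbers lie in $[0,1]$, and $H$ has welfare $1/2$ on every task.

Since $\ell\le\rho$, we have $K=O(\rho^{10})$, $t=O(\rho^{19})$ and $D=O(\rho^{29})$. Hence $N=O(\rho^{39})$, and the construction takes polynomial time. For large enough $\rho_0$,
$$N^{1/40}<\rho/32.\tag{1}$$

### 4.3 Yes-instances have $\mathrm{OPT}_{\rm EF}\ge M/2$

Give $H$ all prizes at share $1/2$, and the set $P$ of Lemma 6(1) at share 1. Give each of the other $t+D\le2D$ agents $K$ coins at share 1.

- $H$ values every bundle at $K/2$.
- An auditor of test $a$ values every coin bundle at $K/2$. She values $H$'s bundle at $K/2+a(P)/2=K/2$.
- A guard values every coin bundle at $\lambda K(1/2+1/\rho)\ge\rho^2/2$. She values $H$'s bundle at $\beta M=\rho^2/2$.

This plan is EF and has revenue $M/2$.

### 4.4 In no-instances, every $\rho$-EF contract has welfare at most $16M/\rho$

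Fix a $\rho$-EF contract. Let $P$ be the set of tokens held by $H$, and let $h$ be her number of prizes. Let $X$, $C$ and $Y$ be her utilities from her own tokens, coins and prizes. By the effort constraints, all her tasks have $z\ge0$.

**Step 1: one guard has few tasks.** Fewer than $D/2$ guards hold more than $4K$ coins, and fewer than $D/2$ hold more than $2\rho^3$ prizes. Fix a guard $g$ in neither group. Then
$$U_g(S_g)\le4K\lambda+2\rho^3\mu=4\rho^2+2\rho.$$
By $\rho$-EF,
$$U_g(S_i)\le7\rho^2\quad\text{for every agent }i.\tag{2}$$
From the table,
$$U_g(S_H)\ge\lambda C+\mu Y+\beta h.\tag{3}$$
Together, (2) and (3) give $Y\le7\rho^4$.

**Step 2: $H$ holds few tokens.** Fix a test $a$. It has $3k+1$ auditors and at most $3k$ positive entries. So one of its auditors, say $i$, holds no token with $a_j=1$. She values each of her own tasks at most as much as $H$ does. Hence
$$U_i(S_i)\le U_H(S_i)\le X+C+Y+\rho.$$
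On the other hand,
$$U_i(S_i)+\rho\ge U_i(S_H)\ge X+a(P)/2+C.$$
Thus $a(P)\le2Y+4\rho\le L$. This holds for every test, so Lemma 6(2) gives $|P|\le K/\rho$. Each token is worth at most $1/2$ to $H$, so
$$\lambda X\le\rho/2.\tag{4}$$

**Step 3: $H$ holds few prizes.** A guard's value for a coin is at most $\lambda$ times $H$'s value for it, plus $\lambda/\rho$. Therefore
$$U_g(S_g)\le\lambda U_H(S_g)+4K\lambda/\rho+2\rho^3\mu\le\lambda(X+C+Y+\rho)+6\rho.$$
Combining this with (3) and $U_g(S_H)\le U_g(S_g)+\rho$ gives
$$(\mu-\lambda)Y+\beta h\le\lambda X+\lambda\rho+7\rho\le9\rho,$$
where the last step uses (4). Since $\mu\ge\lambda$, we get $h\le9\rho/\beta=18M/\rho$.

**Step 4: total welfare.** Recall that $M/\rho=\rho^2D$.

- $H$'s prizes contribute $h/2\le9M/\rho$.
- Tasks held by guards contribute at most $2KD\lambda+M\mu=2\rho^2D+\rho D\le3M/\rho$.
- A coin held by $H$ or an auditor has $z\ge0$, so $g$ values it at least $\lambda/\rho$. By (2), each of these $t+1$ agents holds at most $7\rho K$ coins. Those coins contribute at most $\frac72\rho K(t+1)=\frac72\rho D\le2M/\rho$.
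- Tokens contribute at most $3K\le3D\le M/\rho$.

Auditors cannot do prizes, so this covers every task. The total is at most $16M/\rho$.

The two cases differ by a factor of at least $\rho/32$. By (1), an algorithm as in Theorem 2 would distinguish them. ∎

## 5. Optimal EF1 contracts: proof of Theorem 3(a)

For every constant $\eta>0$, it is NP-hard to distinguish $V$-vertex graphs with an independent set of size at least $V^{1-\eta}$ from those whose independent sets all have size at most $V^\eta$ (Håstad [6], Zuckerman [7]).

Reductions with one agent per edge are standard in fair division [8], but they lose a polynomial factor in terms of $n$. We avoid this loss by using tuples of vertices, as in graph-product amplification.

Fix $\eta=\gamma/4$ and $k=\lceil4/\gamma\rceil$. Given a graph with $V\ge2$ vertices and edge set $E$, put $D=V^k$ and $M=V^{k+2}$.

The agents are $H$ and one guard $(e,v,d)$ for every edge $e$, endpoint $v\in e$ and $d\in\{1,\dots,D\}$. There are two kinds of tasks.

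- Each ordered $k$-tuple of vertices, with repetition allowed, has $V^2$ *prizes*. There are $M$ prizes in all. Agent $H$ has $(q,c)=(1,1/2)$ on every prize. Guard $(e,v,d)$ has $(q,c)=(M^{-2},0)$ on prizes whose tuple contains $v$.
- Each pair $(e,d)$ has one *bonus*, on which the two guards $(e,\cdot,d)$ have $(q,c)=(M^{-1},0)$.

Agents cannot do any other tasks. We have $n\le M$ and $|E|D\le M/2$, so $N\le3M$. The guards together generate revenue at most $1/M+1/2\le1$.

**Yes-instances.** Let $I$ be an independent set with $|I|\ge V^{1-\eta}$. Give $H$ all prizes of tuples in $I^k$ at share $1/2$. Give each bonus, at share 1, to one of its two guards, choosing the one whose vertex is in $I$ if there is one.

A guard whose vertex is in $I$ has utility $1/M$, which is at least her value for all prizes together. Every other guard values $H$'s bundle at 0. All bundles other than $H$'s have at most one task. So this plan is EF1, and its revenue is at least $V^{2+(1-\eta)k}/2$.

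**No-instances.** Fix an EF1 contract. Call a guard *poor* if she does not hold her bonus. Call a vertex $v$ *good* if, for every edge $e\ni v$, fewer than $D/2$ of the guards $(e,v,\cdot)$ are poor.

Each edge has at least $D$ poor guards, so the good vertices form an independent set. Hence at most $V^{2+\eta k}$ prizes have only good vertices in their tuple.

Let $h_g$ be the number of $H$'s prizes whose tuple contains the vertex of guard $g$. She values each of them at least $M^{-2}/2$. If $g$ is poor, she holds only prizes, and her utility is at most $M^{-2}|S_g|$. EF1 therefore gives $h_g\le2|S_g|+1$. Summing,
$$\sum_{g\text{ poor}}h_g\le2M+n\le3M.$$
A prize of $H$ whose tuple contains a vertex that is not good is counted at least $D/2$ times in this sum. So there are at most $6M/D=6V^2$ such prizes. The revenue is at most
$$\tfrac12\big(V^{2+\eta k}+6V^2\big)+1\le5V^{2+\eta k}.$$

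The gap is at least $V^{(1-2\eta)k}/10$. Our parameters satisfy $(1-2\eta)k>(1-\gamma)(k+2)$, so the gap exceeds $N^{1-\gamma}$ for large $V$. ∎

## 6. Linear upper bounds

### 6.1 Removing envy by lowering shares

The next lemma is a form of the existence of equilibrium in unit-demand markets, due to Crawford and Knoer [9] and Demange and Gale [10]. We include the usual auction proof.

**Lemma 7.** Consider finitely many agents and objects, and a number $e\ge0$. Let each $v_{io}:[0,1]\to\mathbb R$ be continuous and nondecreasing, with $v_{io}(0)=0$. Then there are levels $t_o\in[0,1]$ and a partial matching of agents to objects such that:

1. If $i$ is matched to $o$, then $v_{io}(t_o)\ge e$ and $v_{io}(t_o)\ge v_{io'}(t_{o'})$ for every object $o'$.
2. If $i$ is unmatched, then $v_{io}(t_o)\le e$ for every object $o$.
3. Every unmatched object has $t_o=1$.

*Proof.* Fix a positive integer $s$. Start with all levels equal to 1 and the empty matching. While some unmatched agent values an object above $e$, she takes her best object, displacing its holder, and its level drops by $1/s$.

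An object at level 0 is never taken, so the process ends. At the end, (2) holds. So does (3), since an object stays matched once taken.

While an agent holds an object, its level is fixed and other levels only fall. So (1) holds up to the change in her value caused by one step of size $1/s$. By uniform continuity, this error tends to 0 as $s\to\infty$. Pass to a subsequence along which the final matching is constant and the levels converge. ∎

**Lemma 8 (one block).** Let $h$ be an agent and $Q$ a set of $n$ tasks with $W_{hj}\ge0$ for all $j\in Q$. There is an exactly EF plan on $Q$ with shares $\alpha_j\le\tau_{hj}$ and revenue at least $\min_{j\in Q}W_{hj}$.

*Proof.* Apply Lemma 7 to the other $n-1$ agents and the objects $Q$, with $e=0$ and $v_{ij}(t)=u_{ij}(t\tau_{hj})$. Set $\alpha_j=t_j\tau_{hj}$, and give each matched agent her task.

Some task $j$ is unmatched, so its share is $\tau_{hj}$. Give it to $h$, which yields revenue $W_{hj}$. Agent $h$ values every task of $Q$ at 0. The others envy nobody, by (1) and (2) of Lemma 7. ∎

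### 6.2 Combining blocks

We sort each agent's tasks into blocks of size $n$, as Flammini, Greco and Varricchio [11] do for fair division with social impact. Their method gives ratio $n$ with envy up to two items. Here Lemma 8 removes all envy within blocks, which yields EF1.

**Proposition 9.** Suppose each task $j$ has an *owner* $o(j)$ with $W_{o(j),j}\ge0$, and let $F=\sum_jW_{o(j),j}$. There is an EF1 plan with shares $\alpha_j\le\tau_{o(j),j}$ and revenue at least $F/\min\{n,m\}$. Such a plan with revenue at least $F/\min\{2n-1,m\}$ can be found in polynomial time.

*Proof.* Sort the tasks owned by each agent $h$ by their values $W_{hj}$, and call these values $w_{h,1}\ge w_{h,2}\ge\cdots$. Values past the end of the list are 0.

*Existence.* Set aside the first task of each list. Split the rest of the list into consecutive blocks of $n$ tasks, ignoring a final incomplete block. Apply Lemma 8 to every block. Utilities are additive, so the union of these plans is EF.

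Now give each owner her first task at her break-even share. Each bundle gains at most one task, so the plan is EF1. Its revenue is at least
$$\sum_h\big(w_{h,1}+w_{h,n+1}+w_{h,2n+1}+\cdots\big).$$
This is at least $F/n$ by the ordering. The first terms alone sum to at least $F/m$.

*Algorithm.* Fix the shares $\alpha_j=\tau_{o(j),j}$, and take the better of two plans.

The first gives each owner only her first task. It is EF1 and has revenue $F_1=\sum_hw_{h,1}\ge F/m$.

For the second, split each list into consecutive complete blocks of $n$ tasks, starting with the first task. We use the following case of a theorem of Biswas and Barman [12]: for nonnegative additive valuations over goods partitioned into blocks of size $n$, an EF1 allocation giving each agent exactly one good from each block can be found in polynomial time. The resulting plan has revenue at least $F_2=\sum_h\sum_{s\ge1}w_{h,sn}$.

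By the ordering, $F\le(n-1)F_1+nF_2$. So the better plan has revenue at least $F/(2n-1)$. ∎

### 6.3 Proofs of Theorems 3(b), 4(a) and 4(b)

**EF1 upper bounds.** Choose owners with $W_{o(j),j}=W_j$. Then $F=\mathrm{OPT}$, and Proposition 9 and Lemma 5 give both EF1 guarantees.

**EF1 lower bound.** Let $\nu=\min\{n,m\}$. Take $\nu$ identical tasks, an agent $H$ with $(q,c)=(1,1/2)$, and $\nu-1$ agents with $(q,c)=(\eta,0)$, where $\eta>0$ is small. Any further agents cannot do these tasks. Any further tasks have $q=c=0$ for everyone.

If $H$ holds two of the $\nu$ tasks, one of the $\nu-1$ agents has utility 0 and values both positively. This violates EF1. So $\mathrm{OPT}_{\rm EF1}\le1/2+\nu\eta$, while $\mathrm{OPT}=\nu/2$. Let $\eta\to0$.

**$\varepsilon$-EF upper bounds.** We use the single-task argument of [1, Lemma E.1]. It shows that each task $j$ has an owner $o$ with $W_{oj}\ge4\varepsilon W_j$ such that everyone values $j$ at most $\varepsilon$ at share $\tau_{oj}$.

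For completeness, let agent $a$ attain $W_j$, and let $A=\{i:u_{ij}(\tau_{aj})>\varepsilon\}$. If $A$ is empty, take $o=a$. Otherwise take $o\in A$ with the least break-even share. At share $\tau_{oj}<\tau_{aj}$, agents in $A$ value $j$ at 0, and the others value it at most $\varepsilon$. Also,
$$W_{oj}=q_{oj}(1-\tau_{oj})>\varepsilon\,\frac{1-\tau_{oj}}{\tau_{aj}-\tau_{oj}}\ge\frac{\varepsilon}{\tau_{aj}}\ge4\varepsilon(1-\tau_{aj})\ge4\varepsilon W_j.$$

Apply Proposition 9 with these owners, so that $F\ge4\varepsilon\,\mathrm{OPT}$. In the resulting plans, every task is worth at most $\varepsilon$ to everyone. So EF1 implies $\varepsilon$-EF. ∎

## 7. The price of $\varepsilon$-EF: proof of Theorem 4(c)

Let $B=\mathrm{OPT}_\varepsilon$. By Lemma 5, every $\varepsilon$-EF plan has revenue at most $B$. For a set $C$ of tasks, write $W(C)=\sum_{j\in C}W_j$.

No agent values task $j$ above $W_j$. So we obtain an $\varepsilon$-EF plan by giving every task with $W_j\le\varepsilon/m$ to its best agent at her break-even share. These tasks therefore contribute at most $B$ to $\mathrm{OPT}$.

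The other tasks fall into at most $\Lambda$ classes of the form $C=\{j:w<W_j\le2w\}$, with $\varepsilon/m\le w<1$. It suffices to prove, for each class,
$$W(C)\le\Big(32/\varepsilon+64\Lambda\min\{n,\sqrt{m/\varepsilon}\}\Big)B.\tag{5}$$

**Step 1: a common utility level.** For $j\in C$, let $\varphi_j(\alpha)=\max_iu_{ij}(\alpha)$. This function is piecewise linear, 1-Lipschitz, and strictly increasing where it is positive. It satisfies $\varphi_j(0)=0$ and $\varphi_j(1)=W_j$.

For $\theta\in[w/4,w/2]$, let $a_j(\theta)$ be the share at which $\varphi_j$ equals $\theta$. Call the lowest-indexed agent attaining the maximum there the *owner* $o$ of $j$. Put $R_j(\theta)=(1-a_j(\theta))q_{oj}$, the revenue from assigning $j$ to her at that share. The Lipschitz property gives
$$1-a_j(\theta)\ge W_j-\theta\ge w/2.\tag{6}$$

Except at finitely many points, $a_j'(\theta)=1/q_{oj}$. Hence
$$\int_{w/4}^{w/2}\frac{d\theta}{R_j(\theta)}=\int_{a_j(w/4)}^{a_j(w/2)}\frac{d\alpha}{1-\alpha}\le\ln\frac2w\le\Lambda.$$
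Put $R=w/(8\Lambda)$. For a uniformly random $\theta\in[w/4,w/2]$, Markov's inequality shows that $R_j(\theta)\ge R$ with probability at least $1/2$.

Fix a value $\theta$ for which $J=\{j\in C:R_j(\theta)\ge R\}$ has at least $|C|/2$ tasks. This also fixes the owners and the shares $a_j=a_j(\theta)$. We have
$$W(C)\le4w|J|.\tag{7}$$
At share $a_j$, everyone values $j\in J$ at most $\theta$. Its owner values it at exactly $\theta$ and generates revenue at least $R$.

**Step 2: packets.** Put $x=2B/(\varepsilon w)$ and $y=B/R$. A *$g$-packet* is a set of $g$ tasks of $J$ with the same owner.

*Claim.* From any family of disjoint $g$-packets, one can delete at most $x$ packets so that the remaining packets have at most $y/g$ distinct owners.

To prove the claim, apply Lemma 7 to all agents, with the packets as objects, $e=\varepsilon$, and $v_{iQ}(t)=\sum_{j\in Q}u_{ij}(ta_j)$. Give each matched agent her packet $Q$ at shares $t_Qa_j$. This plan is $\varepsilon$-EF.

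A matched agent $i$ has utility at least $\varepsilon$. So the values $q_{ij}$ of her tasks that satisfy the effort constraint sum to at least $\varepsilon$. By (6), she generates revenue at least $\varepsilon w/2$. Thus at most $x$ packets are matched. These are the packets we delete.

Now modify the plan. Each owner of an unmatched packet gives up her current bundle and takes one unmatched packet that she owns. Its shares are $a_j$, by Lemma 7(3). She gets utility $g\theta$, and no packet is worth more than this to anyone.

The other agents still have envy at most $\varepsilon$, because parts (1) and (2) of Lemma 7 apply to unmatched objects too. So the new plan is $\varepsilon$-EF. Each owner who switched generates revenue at least $gR$, so there are at most $B/(gR)=y/g$ of them. This proves the claim.

**Step 3: counting.** Apply the claim with $g=1$. After deleting at most $x$ tasks from $J$, we are left with a set $J'$ that has at most $y$ owners. We bound $|J'|$ in two ways.

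First, split each owner's tasks in $J'$ into blocks of size $n$, with fewer than $n$ tasks left over. The owner $o$ of $j$ has $W_{oj}=R_j(\theta)+\theta\ge R$. By Lemma 8, each block has an EF plan with revenue at least $R$. The union of these plans is EF, so there are at most $y$ blocks. Thus $|J|\le x+2ny$. Since $wx=2B/\varepsilon$ and $wy=8\Lambda B$, inequality (7) gives
$$W(C)\le(8/\varepsilon+64\Lambda n)B.\tag{8}$$

Second, take $g=\lfloor y\rfloor+1$. Split each owner's tasks in $J'$ into $g$-packets, with at most $y$ tasks left over. Since $y/g<1$, the claim shows that there are at most $x$ packets. Hence
$$|J|\le x+(y+1)x+y^2=2x+xy+y^2.$$
If $|J|\le4x$, then (7) gives $W(C)\le32B/\varepsilon$. Otherwise $|J|\le2(xy+y^2)$. Using $|J|\le m$ and $\varepsilon\le1/4$, we then get
$$(w|J|)^2\le2mw^2(xy+y^2)=m\big(32\Lambda/\varepsilon+128\Lambda^2\big)B^2\le64\Lambda^2\,\frac m\varepsilon\,B^2.$$
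In either case,
$$W(C)\le\big(32/\varepsilon+32\Lambda\sqrt{m/\varepsilon}\big)B.\tag{9}$$
Inequalities (8) and (9) imply (5). ∎

## 8. What remains open

We did not optimize the exponent $1/40$ in Theorem 2. For EF1, or for fixed $\varepsilon>0$, the best exponent of $N$ achievable against $\mathrm{OPT}_{\rm EF}$ lies between $1/40$ and 1, assuming P ≠ NP. The factor $\min\{n,m\}$ in Theorem 4(a) is existential, and our polynomial-time algorithm loses a further factor of less than 2. We do not know whether the logarithms in Theorem 4(c) are needed.
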